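\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\diamond$\vspace{1.5ex}}

\title{Behrend's formula holds on every compact Deligne--Mumford stack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Donaldson--Thomas invariants are virtual numbers of sheaves on a Calabi--Yau threefold \cite{Th}. They are defined as degrees of virtual fundamental classes, and nothing in this definition suggests that they can be computed point by point. That they can is a consequence of Serre duality, which makes the obstruction theory {\em symmetric}. Behrend \cite{Be} attached to any Deligne--Mumford (DM-) stack $X$ over $\C$ a constructible function $\nu_X$, whose value at a point depends only on the singularity of $X$ there. For proper $X$ with a symmetric obstruction theory he proved that the virtual count is the Euler characteristic of $X$ weighted by $\nu_X$, under two restrictions. First, $X$ has to be quasi-projective, so that it embeds into a smooth stack. Second, $X$ has to be smooth, a global quotient by a finite group, or a gerbe over a scheme. He posed the problem of proving the formula for arbitrary proper DM-stacks \cite[Rem.\,4.19]{Be}, and he conjectured the Gauss--Bonnet formula that goes with it \cite[Rem.\,1.13]{Be}.

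The second restriction was removed by Maulik and Treumann, who extended Kashiwara's index theorem to an ambient smooth orbifold \cite[Thm.\,5.3]{MT}. Jiang treated symmetric semi-perfect obstruction theories, again by means of an embedding \cite{Ji}. In the analytic category, Kiem and Li proved a version for spaces glued from critical loci of holomorphic functions \cite[\S1.4]{KL}. Their setting has no stabilizers, and a space with a symmetric obstruction theory need not be locally a critical locus \cite{PT}.

In \cite{Be}, \cite{MT} and \cite{Ji} the embedding supplies the cotangent bundle in which the two sides of the formula are compared. But there are proper schemes that embed into no smooth separated scheme, and moduli spaces attached to non-projective threefolds come with no evident embedding. We show that the formula holds without any such assumption.

\begin{theorem}\label{main}
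Let $X$ be a proper DM-stack over $\C$, or a compact complex analytic DM-stack, with a symmetric obstruction theory. Then
\[
  \deg\,[X]^\vir\ =\ \chi(X,\nu_X).
\]
\end{theorem}

We obtain this from a statement about classes. Let $c_*$ be the linear map on constructible functions that sends the Euler obstruction of an integral closed substack to its Chern--Mather class (Section~\ref{nash}).

\begin{theorem}\label{classes}
Consider either compact analytic DM-stacks with rational homology, or separated DM-stacks of finite type over $\C$ with rational Chow groups.
\begin{enumerate}
\item For any symmetric obstruction theory on $X$ we have $[X]^\vir=c_0(\nu_X)$.
\item For any proper morphism $f:X\to Y$, representable or not, we have $f_*\circ c_*=c_*\circ f_*$.
\end{enumerate}
\end{theorem}

For varieties the second statement is MacPherson's theorem \cite{Ma}, and for quotient stacks there is the equivariant theory of Ohmoto \cite{Oh}. Taking $Y$ to be a point gives the Gauss--Bonnet formula conjectured by Behrend. It also gives Kashiwara's index theorem on a compact DM-stack with no ambient space.
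\vspace{2ex}

The proof keeps Chern classes global and uses cotangent bundles of manifolds only in charts. It has three parts.

The first part concerns the virtual class. In a chart the obstruction cone is a limit of graphs of 1-forms, and it is Lagrangian. This is Behrend's theorem, and we include a short proof that works analytically. Each component of the cone is therefore a conormal variety, and it can be intersected with the zero section on the Nash blow-up of its support. This proves the first statement of Theorem~\ref{classes} (Chapter~2).

The second part is MacPherson's graph construction, applied to a homomorphism between two vector bundles that exist without any embedding. It expresses the direct image of a Chern--Mather class as a combination of Chern--Mather classes, with rational coefficients given by fiber integrals (Sections~3.1 and~3.2).

The third part identifies these coefficients. They are the multiplicities of a homology class of top dimension on an analytic set, so they can be computed locally on the target. There we may pass to a finite cover that embeds into a manifold, and the classical direct image formula for characteristic cycles applies (Section~3.3). The device of comparing cones locally as classes of top dimension is used in \cite[\S4.2]{Si}.

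Chapter~1 fixes notation and states the results that we quote. Chapter~4 finishes the proofs and records some consequences, among them the deformation invariance of $\chi(X,\nu_X)$ in analytic families.

\section{Constructible functions on DM-stacks}

\subsection{Stacks and their homology}

An {\em analytic DM-stack} will be a stack $X$ on complex spaces whose coarse space $|X|$ is Hausdorff and which, locally over $|X|$, has the form $[U/G]$. Here $U$ is a complex space, possibly non-reduced, and $G$ is a finite group, possibly acting ineffectively. We call $U$ a {\em chart}. The coarse space is a complex space, and $X$ is {\em compact} if $|X|$ is.

We treat two settings at the same time.
\begin{itemize}
\item {\em Analytic setting.} A stack is a compact analytic DM-stack, and $H_k(X)$ denotes $H_{2k}(|X|,\Q)$. On non-compact auxiliary spaces we use Borel--Moore homology, again indexed by complex dimension.
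\item {\em Algebraic setting.} A stack is a separated DM-stack of finite type over $\C$, and $H_k(X)$ denotes the rational Chow group of $k$-cycles \cite{Vi}.
\end{itemize}
A {\em space} is a stack with trivial stabilizers. {\em Integral} means reduced and irreducible. In both settings the map $q_X:X\to|X|$ induces an isomorphism on $H_*$. For an integral closed substack $V$ it sends $[V]$ to the class of $|V|$ divided by the order of the generic stabilizer.

Identities between cycles or between constructible functions can be checked in analytic charts. All our local arguments will be of this kind, so charts are understood to be analytic in either setting. We use repeatedly that for a complex space $\Lambda$ of dimension at most $m$, the group $H_m(\Lambda)$ is the group of $m$-cycles on $\Lambda$.

Let $\Con(X)$ be the $\Q$-vector space of functions spanned by the characteristic functions of closed substacks. For $\varphi\in\Con(X)$ put
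\[
  \bar\varphi(x)=\frac{\varphi(x)}{|\Aut(x)|}.
\]
This identifies $\Con(X)$ with $\Con(|X|)$. The weighted Euler characteristic is
\[
  \chi(X,\varphi)=\sum_{a\in\Q}a\cdot\chi_c\big(\{x\in|X|:\bar\varphi(x)=a\}\big).
\]
For a proper map of spaces, $f_*\varphi(y)=\chi(f^{-1}(y),\varphi)$. For a proper map of stacks we define $f_*$ by $\overline{f_*\varphi}=|f|_*\bar\varphi$. Direct image is functorial, and $q_{X*}\varphi=\bar\varphi$.

\subsection{Nash blow-up and Euler obstruction}\label{nash}

Let $V\subset X$ be an integral closed substack of dimension $d$. Its {\em Nash blow-up} $\tilde V$ is the closure of the smooth locus of $V$ in the Grassmannian of locally free rank $d$ quotients of $\Omega_V$. We write $p_V:\tilde V\to X$ for the projection and $A_V$ for the universal quotient. The Chern--Mather class is
\[
  c^M(V)=p_{V*}\big(c(A_V^\vee)\cap[\tilde V]\big)\ \in\ H_*(X).
\]
Its component of dimension $k$ is
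\begin{equation}\label{sign}
  c^M_k(V)=(-1)^{d-k}\,p_{V*}\big(c_{d-k}(A_V)\cap[\tilde V]\big).
\end{equation}

The local Euler obstruction \cite{Ma} depends only on analytic germs, so it defines a function $\Eu_V\in\Con(X)$. This function is supported on $V$ and equals $1$ on the smooth locus. Hence the $\Eu_V$ form a basis of $\Con(X)$, and we may define
\[
  c_*:\Con(X)\longrightarrow H_*(X),\qquad c_*(\Eu_V)=c^M(V).
\]

To define Behrend's function, embed a chart $U$ into a manifold $W$ and let $\pi:C_{U|W}\to U$ be the normal cone. Consider the cycle $\sum_{C'}\mathrm{mult}(C')\,[\pi(C')]$, where $C'$ runs over the irreducible components of the cone. Any embedding is locally obtained from a minimal one by adding a smooth factor, and this changes the cone by a vector space factor. So the cycles are independent of the embedding and glue to a cycle $\sum_Vm_V[V]$ on $X$, cf.\ \cite[Prop.\,1.1]{Be}. One puts
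\begin{equation}\label{nu}
  \nu_X=\sum_V(-1)^{\dim V}m_V\,\Eu_V .
\end{equation}

\subsection{Conormal cycles in a chart}

Let $U$ be a reduced, pure dimensional, closed analytic subset of a manifold $W$. On the Nash blow-up $\tilde U$ there is an exact sequence of vector bundles
\begin{equation}\label{conormal}
  0\longrightarrow N_U\longrightarrow T^*W|_{\tilde U}\longrightarrow A_U\longrightarrow0 .
\end{equation}
Here and below, restriction signs also denote pull-back. The total space of $N_U$ maps properly and bimeromorphically onto the {\em conormal variety} $T^*_UW$. The {\em characteristic cycle} is defined by
\[
  \Ch(\Eu_U)=(-1)^{\dim U}[T^*_UW].
\]
It is an isomorphism from constructible functions on $W$ to conic Lagrangian cycles in $T^*W$.

We quote the direct image formula; see \cite{Sa}, \cite{Ke} and \cite[Prop.\,9.4.2]{KS}. Let $f:W\to W'$ be a holomorphic map of manifolds, and consider
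\[
  T^*W\ \stackrel{\delta}{\longleftarrow}\ W\times_{W'}T^*W'\ \stackrel{\varpi}{\longrightarrow}\ T^*W',
\]
where $\delta$ is the transpose of the differential. If $f$ is proper on the support of $\varphi$, then
\begin{equation}\label{direct}
  \Ch(f_*\varphi)=\varpi_*\,\delta^!\,\Ch(\varphi).
\end{equation}
Here $\delta^!$ is the refined Gysin map. The right-hand side is a class of dimension $\dim W'$ on an analytic set of at most that dimension, and so it is a cycle.

The other local fact we need is the generic validity of Whitney's condition~(a).

\begin{lemma}\label{whitney}
Let $Z\to\tilde U$ be a holomorphic map from a reduced complex space, and let $g:Z\to W$ be the induced map. For $z$ in a dense open subset of $Z$, the fiber of $N_U$ at $z$ annihilates $dg(T_zZ)$.
\end{lemma}
\pf
After removing a nowhere dense set and working locally, we may assume that $Z$ is smooth and that $g$ is a submersion onto a submanifold $Z'\subset U$. The annihilator of the fiber of $N_U$ at $z$ is a limit, at $g(z)$, of tangent spaces of the smooth locus of $U$. By \cite[\S19]{Wh}, outside a nowhere dense analytic subset of $Z'$ every such limit contains the tangent space of $Z'$.
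\qed

\section{The obstruction cone}

A perfect obstruction theory $\phi:E^\bullet\to L_X^\bullet$ embeds the intrinsic normal cone $\mathfrak C$ into a vector bundle stack $\mathrm{pr}:\mathfrak E\to X$ \cite{BF}. Only the truncation of $L_X^\bullet$ to degrees $-1$ and $0$ enters. The pull-back $\mathrm{pr}^*:H_*(X)\to H_*(\mathfrak E)$ is an isomorphism, compatible with Chern classes and with direct images under projective morphisms. The virtual fundamental class is defined by
\[
  \mathrm{pr}^*[X]^\vir=[\mathfrak C].
\]
For the algebraic setting see \cite{Kr}. In the analytic setting one uses Borel--Moore homology of stacks, cf.\ \cite{Pa}. When $E^\bullet$ has a global resolution, this is the intersection of an analytic cone with the zero section of a vector bundle, as in \cite[\S1.3]{Si}.

The obstruction theory is {\em symmetric} if it comes with an isomorphism
\[
  \theta:E^\bullet\to(E^\bullet)^\vee[1]\qquad\mbox{with}\qquad\theta^\vee[1]=\theta .
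\]
Then $\theta$ identifies the obstruction sheaf $h^1((E^\bullet)^\vee)$ with $h^0(E^\bullet)=\Omega_X$. We fix a symmetric obstruction theory for this chapter. In the algebraic category the results of Sections~2.1 and~2.2 are due to Behrend \cite[\S\S3,4]{Be}.

\subsection{Local models}

\begin{lemma}\label{model}
Every point of $X$ has a chart $U$ that is the zero scheme of a holomorphic 1-form $\omega$ on a manifold $W$, with the following properties. Let $I$ be the ideal of $U$.
\begin{itemize}
\item $d\omega\in I\cdot\Omega^2_W$.
\item $\mathfrak E|_U=[\,T^*W|_U\,/\,TW|_U\,]$, and the map from $T^*W|_U$ to the obstruction sheaf $\Omega_U$ is restriction of forms.
\item The preimage of $\mathfrak C$ in $T^*W|_U$ is the normal cone $C_{U|W}$, embedded by means of $\omega$.
\end{itemize}
\end{lemma}
\pf
It suffices to work over the local ring at a point $x$ of a chart $U$. Choose an embedding $U\subset W$ with $T_xU=T_xW$. Represent $E^\bullet$ by a complex of free modules $\alpha:E^{-1}\to E^0$ with $\alpha(x)=0$, and represent $\phi$ by a chain map to
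\[
  d:I/I^2\longrightarrow\Omega_W|_U .
\]
Both differentials vanish at $x$ and $h^0(\phi)$ is an isomorphism. Hence $\phi^0$ is an isomorphism, which we use to identify $E^0$ with $\Omega_W|_U$. Since $h^{-1}(\phi)$ is surjective, $\phi^{-1}$ is then surjective.

Next represent $\theta$ by a chain map and replace it by the homotopic map $\frac12(\theta+\theta^\vee[1])$. Its components
\[
  E^{-1}\to TW|_U\qquad\mbox{and}\qquad\Omega_W|_U\to(E^{-1})^\vee
\]
are now dual to each other. They are isomorphisms, because $\theta$ is a quasi-isomorphism of free complexes whose differentials vanish at $x$. Use the first to identify $E^{-1}$ with $TW|_U$. Then both components are identities, and the chain map condition reads $\alpha=\alpha^\vee$.

Lift $\phi^{-1}$ to a homomorphism $TW\to I$, that is, to a form $\omega=\sum\omega_i\,dw_i$ with $\omega_i\in I$. By Nakayama's lemma the $\omega_i$ generate $I$. Since $\alpha(\partial/\partial w_i)=d\omega_i$, the symmetry of $\alpha$ says that $d\omega$ vanishes modulo $I$. The other two statements are the definitions of $\mathfrak E$ and of the embedding $\mathfrak C\subset\mathfrak E$ in this presentation.
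\qed

\subsection{The cone as a limit of graphs}

\begin{prop}\label{lagr}
In a chart as in Lemma~\ref{model} there is an equality of cycles on $T^*W$
\[
  [C_{U|W}]=\sum_Vm_V\,[T^*_VW],
\]
where $V$ also denotes its preimage in $U$.
\end{prop}
\pf
Let $D\subset T^*W\times\C$ be the closure of the family of graphs
\[
  \{(w,e,t):\ \omega(w)=t\,e,\ t\neq0\}.
\]
The fiber of $D$ over $t=0$ is $C_{U|W}$ \cite[Rem.\,5.1.1]{Fu}. Let $C'$ be one of its irreducible components. On the normalization of $D$ choose a prime divisor $D'$ over $C'$. Near a general point of $D'$ the normalization is smooth, and there is a coordinate $\tau$ with $D'=\{\tau=0\}$ and $t=\tau^k$ for some $k\ge1$.

Let $\eta$ be the pull-back of the Liouville form $\sum e_i\,dw_i$. The form $\omega$ pulls back to $\tau^k\eta$, and $I$ pulls back into the ideal $(\tau^k)$. By Lemma~\ref{model} the form
\[
  d(\tau^k\eta)=k\,\tau^{k-1}d\tau\wedge\eta+\tau^kd\eta
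\]
is divisible by $\tau^k$. Hence $d\tau\wedge\eta$ is divisible by $\tau$, which means that $\eta$ restricts to zero on $D'$.

Thus the Liouville form vanishes on the smooth locus of $C'$. At a general point $(w,e)$ of $C'$ the projection to $\pi(C')$ is a submersion, so $e$ annihilates $T_w\pi(C')$. Therefore $C'$ is contained in the conormal variety of $\pi(C')$. Both are irreducible of dimension $\dim W$, so they are equal. The multiplicities agree by the definition of $m_V$.
\qed

\subsection{Virtual class and Nash bundles}

We can now prove the first statement of Theorem~\ref{classes}.

\begin{prop}\label{virtual}
$\displaystyle [X]^\vir=\sum_Vm_V\,p_{V*}\big(\ctop(A_V)\cap[\tilde V]\big)=c_0(\nu_X)$.
\end{prop}
\pf
On $\tilde V$ the pull-back of the obstruction sheaf $\Omega_X$ surjects onto $A_V$. This defines a morphism
\[
  p_V^*\mathfrak E\longrightarrow A_V
\]
over $\tilde V$. In a chart as in Lemma~\ref{model} it is induced by the surjection in (\ref{conormal}), so it is smooth. Let $\mathfrak N_V\subset p_V^*\mathfrak E$ be the preimage of the zero section. It is the zero scheme of a regular section of the pull-back of $A_V$. Hence
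\[
  [\mathfrak N_V]=\mathrm{pr}^*\big(\ctop(A_V)\cap[\tilde V]\big)\quad\mbox{in }H_*(p_V^*\mathfrak E).
\]

Let $P_V:p_V^*\mathfrak E\to\mathfrak E$ be the projection. We claim the equality of cycles
\[
  [\mathfrak C]=\sum_Vm_V\,P_{V*}[\mathfrak N_V].
\]
It can be checked after pull-back to the smooth covers $T^*W|_U$ of $\mathfrak E|_U$. There $\mathfrak N_V$ becomes the bundle $N_V$ of (\ref{conormal}), whose direct image is $[T_V^*W]$. So the claim is Proposition~\ref{lagr}.

Since $P_{V*}\mathrm{pr}^*=\mathrm{pr}^*p_{V*}$, the first equality of the proposition follows. The second follows from (\ref{sign}) and (\ref{nu}).
\qed

\section{Limits of graphs and direct images}

Throughout this chapter $f:V\to Y$ is a proper morphism from an integral stack of dimension $d$ to a space. We impose a condition that is local on $Y$.

\begin{itemize}
\item[$(*)$] Every point of $Y$ has an analytic neighbourhood $Y'$ such that $f^{-1}(Y')$ has a finite \'etale cover $U$, of constant degree $b\ge1$, which is a closed analytic subset of a manifold.
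\end{itemize}

Shrinking $Y'$, we may assume that it is closed in a manifold $W'$ of dimension $m$. Using the graph of $U\to W'$, we may also assume that $U$ is closed in a manifold $W$ to which this map extends. We call these data a {\em local model} of $f$.

The chapter is devoted to the following result.

\begin{prop}\label{key}
Assume $(*)$. There are finitely many integral closed subspaces $V_i\subset Y$ and numbers $a_i\in\Q$ such that
\[
  f_*c^M(V)=\sum_ia_i\,c^M(V_i)\qquad\mbox{and}\qquad f_*\Eu_V=\sum_ia_i\,\Eu_{V_i}.
\]
In particular $f_*c_*(\Eu_V)=c_*(f_*\Eu_V)$.
\end{prop}

\subsection{The graph construction without ambient space}

Let $r$ be the generic rank of $f^*\Omega_Y$. Over a dense Zariski open substack of $V$ both $\Omega_V$ and $f^*\Omega_Y$ are locally free. Let $S$ be the closure of this substack in the fiber product of the Grassmannians of rank $d$ quotients of $\Omega_V$ and rank $r$ quotients of $f^*\Omega_Y$. Then $S$ is integral and is a modification of $\tilde V$. It carries the universal quotients
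\[
  \Omega_V|_S\longrightarrow A,\qquad\Omega_Y|_S\longrightarrow F,
\]
and $A$ is the pull-back of $A_V$. The kernel of the second surjection is torsion, while $A$ is torsion free. So the differential of $f$ induces a homomorphism of vector bundles
\[
  j:F\longrightarrow A .
\]

For $t\in\C$ the graph of $t\cdot j$ is a rank $r$ subbundle of $F\oplus A$. These graphs embed $S\times\C$ into $\mathrm{Grass}_r(F\oplus A)\times\PP^1$. Let $\Sigma$ be the closure. It is analytic because the embedding is polynomial in $t$, and it is integral of dimension $d+1$. On $\Sigma$ we have the tautological sequence
\[
  0\longrightarrow\Gamma\longrightarrow F\oplus A\longrightarrow Q\longrightarrow0 .
\]
For finite $t$ the fiber $\Sigma_t$ is $S$, and the map $(e,a)\mapsto a-t\,j(e)$ identifies $Q$ with $A$. At infinity we write
\[
  [\Sigma_\infty]=\sum_in_i\,[S_i],
\]
with $S_i$ integral of dimension $d$. Let $V_i\subset Y$ be the image of $S_i$ and put $d_i=\dim V_i$. We replace $S_i$ by the closure of the graph of its meromorphic map to $\tilde V_i$. This does not affect any direct image below, and it gives proper surjective morphisms
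\[
  h_i:S_i\longrightarrow\tilde V_i .
\]
Put $A_i=h_i^*A_{V_i}$.

On $\Sigma\setminus\Sigma_0$ the function $t^{-1}$ is regular. By continuity,
\begin{equation}\label{graph}
  j(e)=t^{-1}a\qquad\mbox{for all }(e,a)\in\Gamma\mbox{ over }\Sigma\setminus\Sigma_0 .
\end{equation}

In a local model we pull back $S$, $\Sigma$ and $S_i$ to $U$ and keep the same letters. Let $B$ denote the pull-back of $T^*W'$ to any of these spaces. It surjects onto the pull-back of $\Omega_Y$, and hence onto $F$. We write
\[
  j':B\longrightarrow F\stackrel{j}{\longrightarrow}A
\]
for the composition. Equivalently, $j'$ is the map $\delta:B\to T^*W$ followed by $T^*W\to A$. Lemma~\ref{whitney} therefore has the following consequence.

\begin{itemize}
\item[$(**)$] Let $Z\to S$ be a map from a reduced complex space, and let $g:Z\to W'$ be the induced map. For $z$ in a dense open subset of $Z$, the kernel of $j'_z$ annihilates $dg(T_zZ)$.
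\end{itemize}

\subsection{Computation of the Chern classes}

\begin{lemma}\label{quotient}
On $S_i$ the surjection $\Omega_Y|_{S_i}\to A_i$ factors through $F$. The composition $F\oplus A\to F\to A_i$ vanishes on $\Gamma$. Hence there is an exact sequence of vector bundles
\[
  0\longrightarrow R_i\longrightarrow Q\longrightarrow A_i\longrightarrow0
\]
on $S_i$, with $R_i$ of rank $d-d_i$.
\end{lemma}
\pf
Both assertions can be checked in a local model. At a general point $z$ of $S_i$ the map to $V_i$ is a submersion onto the smooth locus, and the fiber of $A_i$ is the cotangent space of $V_i$. By $(**)$,
\[
  \ker j'_z\ \subset\ \ker(B\to A_i)_z
\]
for $z$ in a dense set. The subbundle $\ker(B\to F)$ lies in $\ker j'$. So it maps to zero in $A_i$ on a dense set, and hence everywhere, since $S_i$ is reduced. This gives the factorization through $F$.

If $(e,a)\in\Gamma_z$, then $j(e)=0$ by (\ref{graph}), because $t^{-1}=0$ on $S_i$. For $z$ in the same dense set, $e$ therefore maps to zero in $A_i$. Again the vanishing extends to all of $S_i$.
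\qed

Since $\tilde V_i$ is integral of dimension $d_i$, there is a number $k_i\in\Q$ with
\begin{equation}\label{ki}
  h_{i*}\big(\ctop(R_i)\cap[S_i]\big)=k_i\,[\tilde V_i].
\end{equation}
We define
\[
  a_i=(-1)^{d-d_i}\,n_i\,k_i .
\]

For $l<d-d_i$ the class $c_l(R_i)\cap[S_i]$ has dimension greater than $d_i$, so $h_{i*}$ kills it. The Whitney sum formula and the projection formula give
\[
  h_{i*}\big(c(Q)\cap[S_i]\big)=k_i\;c(A_{V_i})\cap[\tilde V_i].
\]
The fibers $\Sigma_0$ and $\Sigma_\infty$ define the same class on $\Sigma$. Cap this class with $c(Q)$ and push it forward to $Y$. We get
\[
  f_*p_{V*}\big(c(A_V)\cap[\tilde V]\big)=\sum_in_ik_i\;p_{V_i*}\big(c(A_{V_i})\cap[\tilde V_i]\big).
\]
By (\ref{sign}) this is the first equation of Proposition~\ref{key}.

\subsection{Local comparison of multiplicities}

The second equation of Proposition~\ref{key} is local on $Y$, so we fix a local model. The function $\Eu_U$ is the pull-back of $\Eu_V$, and its direct image on $Y'$ is $b\cdot f_*\Eu_V$. By (\ref{direct}) and the injectivity of $\Ch$, it remains to prove the following.

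\begin{lemma}
$\displaystyle\varpi_*\,\delta^!\,[T^*_UW]=b\sum_in_ik_i\,[T^*_{V_i}W']$ as cycles on $T^*W'$.
\end{lemma}
\pf
Let $K$ be the zero locus of $j'$ in the total space of $B|_S$. The map $B|_S\to T^*W'$ is proper, so the image of $K$ is analytic. Applying $(**)$ to $Z=K_{\mathrm{red}}$ shows that the Liouville form of $T^*W'$ pulls back to zero on a dense open subset of $K_{\mathrm{red}}$. Hence the image of $K$ is isotropic and has dimension at most $m$.

Let $\Lambda$ be the union of this image and the conormal varieties $T^*_{V_i}W'$. Then $\dim\Lambda\le m$, so it suffices to prove the identity in $H_m(\Lambda)$. We use $\varpi_*$ for all direct images to $\Lambda$. For a section $u$ of a vector bundle we write $e(u)$ for the Euler class localized on its zero set \cite[\S14.1]{Fu}.
\vspace{1ex}

\noindent{\bf The left-hand side.}
Let $u_0$ be the section of $A$ on the total space of $T^*W|_S$ given by the surjection in (\ref{conormal}). The class $[T^*_UW]$ is the direct image of
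\[
  [N_U|_S]=e(u_0)\cap[T^*W|_S].
\]
The map $\delta^!$ commutes with proper direct images and with localized Euler classes. It takes $[T^*W|_S]$ to $[B|_S]$, and $u_0$ pulls back to $j'$. Thus
\begin{equation}\label{left}
  \varpi_*\delta^![T^*_UW]=\varpi_*\big(e(j')\cap[B|_S]\big).
\end{equation}

\noindent{\bf Passage to the limit.}
Consider the homomorphism
\[
  u:B\longrightarrow F\stackrel{(\mathrm{id},0)}{\longrightarrow}F\oplus A\longrightarrow Q,
\]
viewed as a section of $Q$ on the total space of $B$ over $\Sigma\setminus\Sigma_0$. For finite $t$ it equals $-t\cdot j'$. If $u$ vanishes on a vector with image $e\in F$, then $(e,0)\in\Gamma$, so $j(e)=0$ by (\ref{graph}). This includes the case $t=\infty$.

The zero set of $u$ therefore lies over $K$, and it maps properly to $\Lambda\times(\PP^1\setminus\{0\})$. The direct image of the localized Euler class of $u$ is an element of
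\[
  H_{m+1}\big(\Lambda\times(\PP^1\setminus\{0\})\big)\ \simeq\ H_m(\Lambda).
\]
Its Gysin restrictions to $t=-1$ and to $t=\infty$ agree. This means
\begin{equation}\label{limit}
  \varpi_*\big(e(j')\cap[B|_S]\big)=\sum_in_i\,\varpi_*\big(e(u)\cap[B|_{S_i}]\big).
\end{equation}

\noindent{\bf The terms at infinity.}
On $S_i$ the composition of $u$ with the map $Q\to A_i$ of Lemma~\ref{quotient} is the natural surjection $B\to A_i$. Its kernel is the vector bundle $N_i=h_i^*N_{V_i}$, and on $N_i$ the section $u$ takes values in $R_i$. Localized Euler classes are multiplicative in exact sequences, so
\[
  e(u)\cap[B|_{S_i}]=e(u|_{N_i})\cap[N_i],
\]
where $u|_{N_i}$ is regarded as a section of $R_i$. The image of this class in $H_m(N_i)$ is $\ctop(R_i)\cap[N_i]$.

Now apply (\ref{ki}), recalling that $S_i$ has been replaced by a cover of degree $b$. The direct image on $N_{V_i}$ is $b\,k_i[N_{V_i}]$. Therefore
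\[
  \varpi_*\big(e(u)\cap[B|_{S_i}]\big)=b\,k_i\,[T^*_{V_i}W'].
\]
Together with (\ref{left}) and (\ref{limit}) this proves the lemma, and with it Proposition~\ref{key}.
\qed

\section{Comparison of virtual count and Euler characteristic}

\subsection{Reduction to coarse spaces and manifolds}

Condition $(*)$ holds in the following two cases.
\begin{itemize}
\item[(a)] $V$ is an integral closed substack of a stack $X$, and $f$ is the restriction of $q_X:X\to|X|$. Locally over $|X|$ we have $X=[U'/G]$ with $U'$ closed in a manifold. We take for $U$ the preimage of $V$ in $U'$.
\item[(b)] $V$ is a smooth integral space and $f$ is any proper map to a space. We take $U=f^{-1}(Y')$.
\end{itemize}
These two cases suffice for the general statement.
\vspace{1ex}

\noindent{\em Proof of Theorem~\ref{classes}.}
The first statement is Proposition~\ref{virtual}.

For the second, the functions $\Eu_V$ span $\Con(X)$. So case (a) of Proposition~\ref{key} shows that $c_*$ commutes with $q_{X*}$ for every stack $X$. We have $q_Y\circ f=|f|\circ q_X$, and $q_{Y*}$ is injective on $H_*(Y)$. Hence it suffices to treat $|f|$, and we may assume that $X$ and $Y$ are spaces.

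Let $p:M\to X$ be a resolution of an integral closed subspace $V\subset X$. Then $p_*1_M$ differs from the characteristic function of $V$ by a function supported in smaller dimension. By induction on dimension, the functions $p_*1_M$ span $\Con(X)$. Now $1_M=\Eu_M$, and case (b) applies to both $p$ and $f\circ p$. Therefore
\[
  f_*c_*(p_*1_M)=f_*p_*c_*(1_M)=c_*(f_*p_*1_M).
\]
\qed

\subsection{Index theorem and virtual counts}

From now on $X$ is compact, or proper in the algebraic setting. Theorem~\ref{classes} for the map to a point gives
\begin{equation}\label{GB}
  \chi(X,\varphi)=\deg c_0(\varphi)\qquad\mbox{for every }\varphi\in\Con(X).
\end{equation}
For $\varphi=\nu_X$ this is the formula conjectured in \cite[Rem.\,1.13]{Be}. It requires no obstruction theory.
\vspace{1ex}

\noindent{\em Proof of Theorem~\ref{main}.}
By Proposition~\ref{virtual} and (\ref{GB}),
\[
  \deg\,[X]^\vir=\deg c_0(\nu_X)=\chi(X,\nu_X).
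\]
\qed

In terms of characteristic cycles, (\ref{GB}) is the index theorem. The intersection of a conormal variety with the zero section is replaced by an integral over the Nash blow-up.

\begin{cor}
Let $\varphi$ be the stalkwise Euler characteristic of a bounded constructible complex on $X$, whose characteristic cycle in charts is $\sum_Vl_V[T^*_VW]$. Then
\[
  \chi(X,\varphi)=\sum_Vl_V\int_{\tilde V}\ctop(A_V).
\]
\end{cor}
\pf
We have $\varphi=\sum_V(-1)^{\dim V}l_V\Eu_V$. Apply (\ref{GB}) and (\ref{sign}).
\qed

Theorem~\ref{main} also transfers properties from each side of the formula to the other.

\begin{cor}
\begin{enumerate}
\item The virtual count of $X$ is the same for all symmetric obstruction theories. It lies in $\frac1N\mathbb Z$, where $N$ is the least common multiple of the orders of the stabilizers.
\item Let $\mathcal X\to T$ be a proper morphism from an analytic DM-stack to a connected manifold. Assume it has a relative perfect obstruction theory whose restriction to every fiber $X_t$ is symmetric. Then $\chi(X_t,\nu_{X_t})$ does not depend on $t$.
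\end{enumerate}
\end{cor}
\pf
The function $\nu_X$ is integer valued and depends only on $X$, which gives the first part. For the second, $[X_t]^\vir$ is the Gysin restriction of the relative virtual class; see \cite[Prop.\,7.2]{BF}, and \cite{Pa} for the analytic category. By properness its degree is independent of $t$.
\qed

\end{document}
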